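\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\P}{\mathbb{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title[Rigidity in the regular stochastic block model]{A Short Proof of Rigidity in the Regular Stochastic Block Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the regular stochastic block model every vertex has $d_1$ neighbors in its own community and $d_2$ neighbors in the other one. Brito, Dumitriu, Ganguly, Hoffman and Tran proved that, with high probability, the graph determines the two communities when $d_1>d_2$ and $d_2$ is large. They conjectured that $d_1>d_2\ge 3$ is enough. We give a short proof of their theorem, based on one exact count and one inequality for binomial coefficients. It works for every $d_2\ge3$ and every $d_1$, so it also proves the conjecture.
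\end{abstract}

\maketitle

\section{Definition of the model and main results}\label{definition}

The stochastic block model (SBM) is a random graph on two hidden communities of $n$ vertices each. Its edges are independent, and the probability of an edge depends only on whether its endpoints share a community. The basic problem is to read the communities off the graph. For bounded average degree, the threshold for finding a partition correlated with the true one was established by Mossel, Neeman and Sly \cite{MNS12,MNS13} and by Massouli\'e \cite{M13}. Isolated vertices rule out exact recovery in that regime; the threshold for exact recovery, at logarithmic degrees, was found in \cite{ABH,MNS14}.

Brito, Dumitriu, Ganguly, Hoffman and Tran \cite{BDGHT} showed that bounded degrees are no obstacle if they are prescribed exactly. Their model is the following.

\begin{definition}\label{model}
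Split $[2n]$ uniformly at random into two sets $\A,\B$ of size $n$. Independently, place a uniform simple $d_1$-regular graph on $\A$, another on $\B$, and a uniform simple $d_2$-regular bipartite graph between $\A$ and $\B$. The union $\cG(n,d_1,d_2)$ of these three graphs is the regular stochastic block model (RSBM).
\end{definition}

Throughout, the degrees are fixed and $n\to\infty$ with $nd_1$ even. An event holds asymptotically almost surely (a.a.s.) if its probability tends to $1$.

Call an unordered partition of $[2n]$ into two parts \emph{admissible} if each vertex has exactly $d_2$ neighbors in the opposite part. In the RSBM this is the same as asking that both parts induce $d_1$-regular graphs. Counting the crossing edges from each side shows that both parts of an admissible partition have size $n$.

The main theorem of \cite{BDGHT}, Theorem 1 there, says that for some constant $d'$ and all $d_1>d_2>d'$, a.a.s.\ the only admissible partition is $\{\A,\B\}$. The communities can then be recovered exactly by exhaustive search. The authors conjecture that one can take $d'=2$. We prove the theorem with this constant, and with no condition on $d_1$.

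\begin{theorem}\label{uniqueness}
Let $d_2\ge3$. With probability $1-O(n^{-1/10})$, the only admissible partition of $\cG(n,d_1,d_2)$ is $\{\A,\B\}$. The implied constant depends only on $d_2$, and the statement remains true if the graphs on $\A$ and $\B$ are replaced by arbitrary deterministic graphs.
\end{theorem}

The proof in \cite{BDGHT} obtains edge expansion inside a community from Friedman's second eigenvalue theorem. It then exposes the bipartite graph vertex by vertex, compares degrees with binomial variables, and treats three ranges of the overlap separately. Karmakar and Podder \cite{KP} extended that method to several communities, again for large degrees. In a related direction, Isaev, Makai, McKay, Pra{\l}at, Tan and Zhukovskii \cite{IMMPTZ} showed that a uniform regular graph of large degree a.a.s.\ has no nontrivial equitable partition. Our proof needs no expansion and no exposure process, and one estimate covers all overlaps. The only fact about random graphs that it quotes is that the configuration model is simple with probability bounded away from zero.

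For large degrees, the argument in \cite{BDGHT} also excludes a single $d_1$-regular set of $n$ vertices, whatever its complement looks like. This is not needed for Theorem \ref{uniqueness}, but our count recovers it too.

\begin{proposition}\label{oneside}
If $d_2$ is larger than an absolute constant, then a.a.s.\ $\A$ and $\B$ are the only sets of $n$ vertices that induce a $d_1$-regular subgraph of $\cG(n,d_1,d_2)$.
\end{proposition}

\section{Main ideas and organization of the paper}\label{ideas}

\subsection{Organization}
Section \ref{proof} contains the complete proof of Theorem \ref{uniqueness}. Proposition \ref{oneside} is proved in Section \ref{sec_oneside}.

\subsection{Sketch of the proof of Theorem \ref{uniqueness}}
A competing partition arises by exchanging $k\le n/2$ vertices of $\A$ with $k$ vertices of $\B$, which can be done in $\binom nk^2$ ways. Fix the edges inside the communities. For the competitor to be admissible, each vertex must then have a prescribed number of bipartite edges to the exchanged set. This observation, and the union bound that follows it, come from \cite{BDGHT}.

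In \cite{BDGHT} the constraint is used on a subset of one community. We use it at all $2n$ vertices and write down its probability exactly, by labeling half edges. Such counts are standard in the configuration model. Close instances are Huang's count of null vectors \cite[Section 2]{H} and the count behind the entropy inequalities of Backhausz and Szegedy \cite{BS}.

What makes the formula easy to estimate is a small improvement of the usual entropy bound for binomial coefficients, namely $\binom dg\le 2^{(d-\theta)H(g/d)}$. Each community turns the saving $\theta$ into a factor of about $\binom nk^{-\theta}$. So any $\theta>1$ beats the number of competitors, and $\theta=11/10$ is available as soon as $d\ge3$.

\section{Proof of Theorem \ref{uniqueness}}\label{proof}

From now on $d=d_2\ge3$ and $\theta=11/10$. Implied constants depend only on $d$.

\subsection{Preliminaries}

\subsubsection{Configuration model}
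Give each vertex $d$ half edges, and match the $dn$ half edges of $\A$ to those of $\B$ by a uniform bijection. This produces a $d$-regular bipartite multigraph $M$. Conditioned on being simple, $M$ is uniform among simple $d$-regular bipartite graphs, and the probability that it is simple tends to $e^{-(d-1)^2/2}>0$; see \cite{ON,MW}. It therefore suffices to prove our bounds with $M$ in place of the uniform bipartite graph, counting edges with multiplicity.

A set $D$ of vertices \emph{cuts} an edge if it contains exactly one of its endpoints. For a multigraph $K$, let $c_K(v,D)$ be the number of edges of $K$ at $v$ that are cut by $D$.

\subsubsection{An inequality for binomial coefficients}
Let $H(x)=-x\log_2x-(1-x)\log_2(1-x)$ be the binary entropy function. It is concave and takes values in $[0,1]$.

\begin{lemma}\label{binomial}
If $g_1,\dots,g_r\in\{0,\dots,d\}$ have sum $t$, then
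\[
\prod_{i=1}^r\binom d{g_i}=O\big(\sqrt{t+1}\,\big)\binom{dr}{t}^{1-\theta/d}.
\]
\end{lemma}

\begin{proof}
We first show that, for every integer $0\le g\le d$,
\begin{equation}\label{pointwise}
\binom dg\le 2^{(d-\theta)H(g/d)}.
\end{equation}
Both sides equal $1$ if $g\in\{0,d\}$. Otherwise put $b_j=\P(\mathrm{Bin}(d,g/d)=j)$, so that
\[
b_g=\binom dg2^{-dH(g/d)},\qquad \frac{b_{g+1}}{b_g}=\frac{g}{g+1},\qquad \frac{b_{g-1}}{b_g}=\frac{d-g}{d-g+1}.
\]
Both ratios are at least $1/2$, and one of them is at least $2/3$ because $d\ge3$. Since $b_{g-1}+b_g+b_{g+1}\le1$, we get $b_g\le 6/13<2^{-\theta}\le2^{-\theta H(g/d)}$, which is \eqref{pointwise}.

By \eqref{pointwise} and the concavity of $H$,
\[
\prod_{i=1}^r\binom d{g_i}\le\Big(2^{drH(t/(dr))}\Big)^{1-\theta/d}.
\]
The lemma follows, as Stirling's formula gives $2^{NH(t/N)}=O(\sqrt{t+1}\,)\binom Nt$ uniformly in $0\le t\le N$.
\end{proof}

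\subsection{Uniqueness of the clusters}

\begin{lemma}\label{count}
Let $S\subset\A$ and $T\subset\B$ both have size $k$, where $1\le k\le n/2$, and put $D=S\cup T$. For any integers $(g_v)_{v\in[2n]}$,
\[
\P\big(c_M(v,D)=g_v\text{ for all }v\big)=O(k^2)\binom nk^{-2\theta}.
\]
\end{lemma}

\begin{proof}
Mark the half edges that belong to edges cut by $D$. If $M$ has $dk-t$ edges between $S$ and $T$, then each of the four classes $S$, $T$, $\A\setminus S$, $\B\setminus T$ carries exactly $t$ marks. So the probability is zero unless all $g_v$ lie in $\{0,\dots,d\}$ and have the same sum $t\le dk$ over each class. Assume this, and set
\[
W=\binom{dk}{t}\binom{d(n-k)}{t},\qquad Z=\binom{dn}{dk}.
\]

Fix a marking with $t$ marks in each class. A bijection produces it exactly when it matches the marked half edges of $S$ with those of $\B\setminus T$, the marked half edges of $T$ with those of $\A\setminus S$, the unmarked half edges of $S$ with those of $T$, and the remaining half edges with each other. This has probability
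\begin{equation}\label{marking}
\frac{t!\;t!\;(dk-t)!\;(d(n-k)-t)!}{(dn)!}=\frac1{WZ}.
\end{equation}
There are $\prod_v\binom d{g_v}$ markings with $g_v$ marks at each $v$. Applying Lemma \ref{binomial} to each of the four classes, we find that the probability in the statement is
\[
\frac1{WZ}\prod_{v}\binom d{g_v}=O(k^2)\,\frac{W^{2-2\theta/d}}{WZ}=O(k^2)\,\frac{W^{1-2\theta/d}}{Z}.
\]
Vandermonde's identity gives $W\le Z$ and $\binom nk^d\le Z$. Since $2\theta\le d$, it follows that
\[
\frac{W^{1-2\theta/d}}{Z}\le Z^{-2\theta/d}\le\binom nk^{-2\theta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniqueness}]
Condition on $\A$, $\B$ and the graph $F$ formed by the edges inside them, and let $G=F\cup M$. Consider a partition $\{V,[2n]\setminus V\}\ne\{\A,\B\}$ with $|V|=n$, where $V$ is a part that contains at most half of $\B$. The sets $S=\A\setminus V$ and $T=\B\cap V$ determine $V$ and have a common size $k$, with $1\le k\le n/2$. Put $D=S\cup T=V\triangle\A$.

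An edge of $F$ is cut by $V$ if and only if it is cut by $D$. An edge of $M$ is cut by $V$ if and only if it is not cut by $D$. Hence
\begin{equation}\label{identity}
c_G(v,V)=c_F(v,D)+d-c_M(v,D).
\end{equation}
Thus the partition is admissible exactly when $c_M(v,D)=c_F(v,D)$ for every $v$. The numbers $c_F(v,D)$ are not random, so Lemma \ref{count} applies. By the union bound over $S$ and $T$, a second admissible partition exists with probability at most
\[
\sum_{1\le k\le n/2}O(k^2)\binom nk^{2-2\theta}=\sum_{1\le k\le n/2}O(k^2)\binom nk^{-1/5}.
\]
In this range $\binom nk\ge n$ and $\binom nk\ge(n/k)^k\ge2^k$. So the sum is at most
\[
O(n^{-1/10})\sum_{k\ge1}k^22^{-k/10}=O(n^{-1/10}).\qedhere
\]
\end{proof}

\section{Regular induced subgraphs: proof of Proposition \ref{oneside}}\label{sec_oneside}

We now have constraints at only $n$ vertices, and we make up for this with a larger $\theta$. For large $d$, inequality \eqref{pointwise} holds with $\theta=3$. Indeed, we need $b_g\le2^{-3H(g/d)}$ for $0<g<d$. If $H(g/d)\le1/3$, this follows from $b_g\le6/13$. Otherwise $1/20<g/d<19/20$, and Stirling's formula bounds $b_g$ by an absolute constant times $d^{-1/2}$, which is below $1/8$ for large $d$. Hence Lemma \ref{binomial} also holds with $\theta=3$.

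Let $V\ne\A,\B$ have size $n$. By symmetry between $\A$ and $\B$, at the cost of a factor $2$ in the union bound, we may assume that $k=|V\cap\B|\le n/2$. Define $F,S,T,D$ as above, so that $V=(\A\setminus S)\cup T$, and put $g_v=c_F(v,D)$. By \eqref{identity}, $V$ induces a $d_1$-regular graph exactly when $c_M(v,D)=g_v$ for all $v\in V$.

As in Lemma \ref{count}, this is impossible unless these $g_v$ lie in $\{0,\dots,d\}$ and have the same sum $t\le dk$ over $\A\setminus S$ and over $T$. The $t$ marks in $S$ and the $t$ marks in $\B\setminus T$ are now unrestricted, and can be placed in $W$ ways. By \eqref{marking} and Lemma \ref{binomial}, the probability of the event is
\[
\frac{W}{WZ}\prod_{v\in V}\binom d{g_v}=O(k)\,\frac{W^{1-3/d}}{Z}=O(k)\binom nk^{-3}.
\]
Summing over $S$, $T$ and $k$ gives $\sum_{1\le k\le n/2}O(k)\binom nk^{-1}=O(n^{-1/2})$. \qed

\end{document}
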